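\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MST}{\mathrm{MST}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}
\title{On Building Cheap Rainbow Trees Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bennett, Dubroff, Frieze and Pegden on the minimum length of a rainbow spanning tree through random points in the unit square. Our upper bound holds for every point set, and the method also removes the logarithm from their bound for rainbow tours.
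\end{abstract}

\section{Introduction}
The shortest tour and the shortest spanning tree through $n$ random points in the unit square each have length asymptotic to a constant times $\sqrt n$, by theorems of Beardwood, Halton and Hammersley \cite{BHH} and Steele \cite{SteeleMST}. Frieze and Pegden \cite{FP} proved that the two constants differ.

When the edges of a graph are colored, a subgraph is called {\em rainbow} if no two of its edges have the same color. For random colorings, Frieze and McKay \cite{FM} determined when a random graph acquires a rainbow spanning tree, and rainbow Hamilton cycles in random geometric graphs were studied in \cite{BBPP,FPG}. Bennett, Dubroff, Frieze and Pegden \cite{BDFP} asked how much length the rainbow requirement adds.

Their model is as follows. Let $\cX$ be a set of $n$ points in $[0,1]^2$. Each edge of the complete graph on $\cX$ has its Euclidean length, and receives a uniformly random color from a given palette, independently of the points and of the other colors. Write $Z^*_{\MST}$ for the minimum length of a spanning tree and $Z_{\MST}$ for the minimum length of a rainbow spanning tree, with $Z_{\MST}=\infty$ if there is none. An event holds {\em w.h.p.}\ if its probability tends to $1$ as $n\to\infty$.

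\begin{theorem}\label{trees}
Suppose that the palette has $n-1$ colors.
\begin{enumerate}[(a)]
\item For any set $\cX$ of $n$ points in $[0,1]^2$, w.h.p.\ $Z_{\MST}\le 9\sqrt n$. The failure probability tends to $0$ uniformly in $\cX$.
\item There is an absolute constant $\delta>0$ such that, if the points of $\cX$ are independent and uniform in $[0,1]^2$, then w.h.p.\ $Z_{\MST}-Z^*_{\MST}\ge\delta\sqrt n$.
\end{enumerate}
\end{theorem}

For random points we therefore have, w.h.p.,
\[
\delta\sqrt n\le Z_{\MST}-Z^*_{\MST}\le Z_{\MST}\le 9\sqrt n .
\]
So both $Z_{\MST}$ and $Z_{\MST}-Z^*_{\MST}$ are $\Theta(\sqrt n)$ w.h.p., which is the main theorem of \cite{BDFP} (Theorem 1 there).

Most of the work in \cite{BDFP} goes into the upper bound. That proof matches all the points to colors at once, by verifying Hall's condition in a sparse bipartite graph. It needs a selection of edges at many length scales, a correlation estimate between colors, and several applications of Warnke's inequality.

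Our observation is that almost all of the tree can be chosen greedily, even with no colors to spare. Add the points one at a time, each by its shortest edge to the current tree that has an unused color. When $k\le n/2$ colors remain, a point tries about $n/k$ edges. But in the plane the $j$th nearest neighbor is only about $\sqrt{j/n}$ away, so this step costs about $1/\sqrt k$, and these costs sum to $O(\sqrt n)$. The numbers of tries are independent geometric random variables, so Chebyshev's inequality gives the required concentration. The last few points can be attached without regard to length.

The same idea applies to the minimum length $Z_{\TSP}$ of a rainbow Hamilton cycle. With $(1+\ep)n$ colors, \cite{BDFP} proves that $Z_{\TSP}=O(\sqrt n\log n)$ w.h.p.\ and asks whether the logarithm is needed. It is not.

\begin{theorem}\label{tours}
Fix $\ep>0$ and suppose that the palette has $q\ge(1+\ep)n$ colors. For any set of $n$ points in $[0,1]^2$, w.h.p.\ $Z_{\TSP}\le 17(1+1/\ep)\sqrt n$.
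\end{theorem}

Several ingredients come from earlier work. Without colors, joining each point to its nearest predecessor gives the on-line nearest-neighbor graph; see Steele \cite{SteeleSeq} and Penrose and Wade \cite{PW}. From \cite{BDFP} we take the idea of matching points to colors. That paper also uses a greedy phase followed by a completion on reserved points, in its argument for tours. Our proof of Theorem \ref{trees}(b) is the isolated-pair argument of \cite{BDFP}, with a direct count in place of its appeal to \cite{FP}. The insertion step used for Theorem \ref{tours} is classical; see Rosenkrantz, Stearns and Lewis \cite{RSL}. The only results we use without proof are Hall's theorem and the inequalities of Chebyshev and McDiarmid.

Sections \ref{sec:upper} and \ref{sec:lower} prove parts (a) and (b) of Theorem \ref{trees}. Section \ref{sec:tours}, on which neither depends, proves Theorem \ref{tours}. Section \ref{sec:open} records two open questions.

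\section{Growing a rainbow spanning tree from $n-1$ colors}\label{sec:upper}
Before looking at any colors, we put the points in a convenient order. The following bisection argument contains all the geometry needed for the upper bounds.

\begin{lemma}\label{order}
Any $n$ points in $[0,1]^2$ can be ordered as $\bx_1,\ldots,\bx_n$ so that, whenever $1\le j<i\le n$, at least $j$ of the points $\bx_1,\ldots,\bx_{i-1}$ lie within distance $\sqrt{8j/i}$ of $\bx_i$.
\end{lemma}
\begin{proof}
We choose $\bx_n,\bx_{n-1},\ldots,\bx_1$ in turn. Let $S$ be the set of $i$ points not yet chosen. Put $Q_0=[0,1]^2$, and let $Q_{k+1}$ be a closed quadrant of $Q_k$ containing the most points of $S$. Then $Q_k$ has side $2^{-k}$ and $|S\cap Q_k|\ge i/4^k$. The finite sets $S\cap Q_k$ are nested and nonempty, so they have a common point, which we take as $\bx_i$.

Given $1\le j<i$, choose $k\ge0$ with $i/4^{k+1}\le j<i/4^k$. Then $Q_k$ contains $\bx_i$ and at least $j$ other points of $S$, and its diameter is $\sqrt{2/4^k}\le\sqrt{8j/i}$.
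\end{proof}

Fix this order, assume that $n$ is large, and put $r=\lceil n^{1/3}\rceil$ and $m=n-r$.

\paragraph{The first $m$ points.}
Start from the one-vertex tree $\bx_1$. For $i=2,\ldots,m$, reveal the colors of the edges from $\bx_i$ to $\bx_1,\ldots,\bx_{i-1}$, shortest edge first, until an unused color appears. Add that edge to the tree and mark its color as used. So that the process is always defined, if $\bx_i$ runs out of edges we go on drawing independent uniform colors until an unused one appears, and mark that color as used. Let $J_i$ be the total number of colors examined at step $i$. The step adds an edge exactly when $J_i<i$.

Whatever happened earlier, exactly $i-2$ colors are used when step $i$ begins, and no edge at $\bx_i$ has been revealed. Hence $J_2,\ldots,J_m$ are {\em independent} geometric random variables, with success probabilities
\[
p_i=\frac{n-i+1}{n-1}.
\]
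In particular $\Pr(J_i\ge i)=(1-p_i)^{i-1}$. For $i\le r$ this is at most $1-p_i\le r/n$. For $r<i\le m$, the numbers $i-1$ and $n-i+1$ are both at least $r$ and have sum $n$, so $(i-1)p_i\ge r/2$. Therefore
\[
\Pr(J_i\ge i\text{ for some }i)\le \frac{r^2}{n}+ne^{-r/2}=o(1).
\]
So w.h.p.\ we obtain a rainbow tree on $\bx_1,\ldots,\bx_m$. By Lemma \ref{order}, its length is at most
\[
Y=\sum_{i=2}^m Y_i,\qquad\text{where } Y_i=\sqrt{8J_i/i}.
\]
The $Y_i$ are independent, and $(\E Y_i)^2\le\E (Y_i^2)=\frac{8}{ip_i}\le\frac{8n}{i(n-i)}$. It follows that
\begin{align*}
\E Y&\le\sum_{i=1}^{n-1}\sqrt{\frac{8n}{i(n-i)}}\le\sqrt{8n}\int_0^n\frac{dx}{\sqrt{x(n-x)}}=\pi\sqrt{8n},\\
\Var Y&\le\sum_{i=1}^{n-1}\frac{8n}{i(n-i)}=O(\log n),
\end{align*}
where the comparison with the integral holds because the integrand is convex. Since $\pi\sqrt8<8.9$, Chebyshev's inequality gives $Y\le 8.9\sqrt n$ w.h.p.

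\paragraph{The last $r$ points.}
Condition on a successful outcome of the steps above. There remain a set $R$ of $r$ points and a set $U$ of $(n-1)-(m-1)=r$ unused colors, and no edge meeting $R$ has been revealed. Form a bipartite graph $\Gamma$ on $R\cup U$ by joining $\bx\in R$ to $c\in U$ if some edge from $\bx$ to $\{\bx_1,\ldots,\bx_m\}$ has color $c$. A perfect matching of $\Gamma$ lets us attach the points of $R$ as leaves, using each color of $U$ once. This gives a rainbow spanning tree of length at most $8.9\sqrt n+\sqrt2\,r\le 9\sqrt n$.

If $\Gamma$ has no perfect matching, then by Hall's theorem there are nonempty sets $S\subseteq R$ and $T\subseteq U$ with $|S|+|T|=r+1$ and no edge of $\Gamma$ between them. Put $k=\min\{|S|,|T|\}$. For given $S$ and $T$, the probability that there is no such edge is
\[
\left(1-\frac{|T|}{n-1}\right)^{m|S|}\le e^{-|S||T|/2}\le e^{-kr/4}.
\]
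Each $k$ arises from at most $2\binom rk\binom r{k-1}\le r^{2k}$ pairs $(S,T)$. So the probability that $\Gamma$ has no perfect matching is at most $\sum_{k\ge1}(r^2e^{-r/4})^k=o(1)$. None of our estimates depends on $\cX$, and Theorem \ref{trees}(a) follows. \qed

\section{The gap between $Z_{\MST}$ and $Z^*_{\MST}$}\label{sec:lower}
We find linearly many isolated pairs of points, and show that repeated colors prevent a rainbow tree from joining a positive fraction of them. McDiarmid's inequality \cite{McD} states that if $W$ is a function of $N$ independent random variables, and changing one of them changes $W$ by at most $b$, then $\Pr(|W-\E W|\ge t)\le2e^{-2t^2/(Nb^2)}$ for $t>0$. For $N\le n$ and $b\le2$, this gives
\begin{equation}\label{conc}
|W-\E W|\le n^{2/3}\quad\text{w.h.p.}
\end{equation}

Divide $[0,1]^2$ into square cells of side $h=1/\lfloor\sqrt n\rfloor$. Call a cell {\em good} if it contains exactly two points of $\cX$ and both lie in the concentric square of side $h/5$. Call the edge between these two points good as well. A good edge has length at most $\sqrt2h/5$, while every other edge that shares an endpoint with it leaves the cell and so has length at least $2h/5$. The difference exceeds $h/10$.

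There are $(1+o(1))n$ cells, and each is good with probability
\[
\binom n2\left(\frac{h^2}{25}\right)^2(1-h^2)^{n-2}\longrightarrow\frac1{1250e}>\alpha:=\frac1{4000}.
\]
Moving one point changes the number of good cells by at most $2$. By \eqref{conc}, w.h.p.\ there is a set $F$ of $\lceil\alpha n\rceil$ good edges. Fix the points and such a set $F$, and now reveal the colors. The number of distinct colors on $F$ has mean
\[
(n-1)\left(1-\left(1-\frac1{n-1}\right)^{|F|}\right)=(1-e^{-\alpha}+o(1))n,
\]
and recoloring one edge changes it by at most $1$. Put $\gamma=(\alpha-1+e^{-\alpha})/2>0$. By \eqref{conc} again, w.h.p.\ at most $|F|-\gamma n$ colors appear on $F$. In that case every rainbow spanning tree omits at least $\gamma n$ edges of $F$.

Given such a tree, insert these omitted edges one at a time. Each insertion creates a cycle, from which we delete an edge sharing an endpoint with the inserted one. Each exchange yields a spanning tree that is shorter by at least $h/10$. Hence w.h.p.
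\[
Z_{\MST}-Z^*_{\MST}\ge\frac{\gamma nh}{10}\ge\frac{\gamma}{10}\sqrt n,
\]
which completes the proof of Theorem \ref{trees}. \qed

\section{Proof of Theorem \ref{tours}}\label{sec:tours}
Order the points as in Lemma \ref{order}, and again let $r=\lceil n^{1/3}\rceil$. The cycle $\bx_1\bx_2\cdots\bx_r\bx_1$ has length $o(\sqrt n)$ and is rainbow with probability at least $1-r^2/q=1-o(1)$. Assuming that it is, we insert $\bx_{r+1},\ldots,\bx_n$ in turn.

Suppose that we have a rainbow cycle $H$ on $\bx_1,\ldots,\bx_{i-1}$. Choose $\lfloor(i-1)/2\rfloor$ vertex-disjoint edges of $H$, and list them as $e_1,e_2,\ldots$ in increasing order of the distance from $\bx_i$ to their nearer endpoint. By Lemma \ref{order}, for $j\le(i-1)/2$ at least $2j$ vertices of $H$ lie within $4\sqrt{j/i}$ of $\bx_i$. The edges $e_j,e_{j+1},\ldots$ cover all but at most $2j-1$ vertices of $H$, so $e_j=\by\bz$ has an endpoint within this distance. By the triangle inequality, replacing $e_j$ with the path $\by\bx_i\bz$ lengthens $H$ by at most $8\sqrt{j/i}$.

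Try these replacements for $j=1,2,\ldots$, and accept the first in which the two new edges have distinct colors not appearing on $H$. Each trial reveals two previously unseen edges. So, whatever happened earlier, it succeeds with probability
\[
\frac{(q-i+1)(q-i)}{q^2}\ge p:=\left(\frac{\ep}{1+\ep}\right)^2.
\]
If some step runs out of edges, we simulate all further trials, in that step and later ones, by independent coins with these success probabilities. The numbers $J_i$ of trials are then independent geometric random variables with $\E J_i\le1/p$.

The probability of ever running out of edges is at most $n(1-p)^{\lfloor r/2\rfloor}=o(1)$. Otherwise we obtain a rainbow Hamilton cycle, and the total length added is at most $\sum_{i=r+1}^n8\sqrt{J_i/i}$. This sum has mean at most $16\sqrt{n/p}=16(1+1/\ep)\sqrt n$ and variance at most $\sum_{i\le n}64/(ip)=O(\log n)$. Chebyshev's inequality finishes the proof. \qed

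\section{Remarks and open questions}\label{sec:open}
The greedy tree tolerates an exact palette because a new leaf needs only one unused color. An insertion into a tour needs two, which is why we assumed spare colors in Theorem \ref{tours}. Is $Z_{\TSP}=O(\sqrt n)$ w.h.p.\ when there are exactly $n$ colors?

Our argument also leaves open the question, raised in \cite{BDFP}, of whether $Z_{\MST}/\sqrt n$ converges to a constant for random points.

\end{document}
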